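\documentclass{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}[1]{\langle#1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\title[Equicontinuous foliated spaces]{Equicontinuous foliated spaces
without quasi-effectiveness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

By Molino's theory \cite{Mol}, the holonomy covers of the leaves of a
Riemannian foliation on a compact connected manifold are quasi-isometric to
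each other. E.~Ghys proposed that such properties should depend only on the
equicontinuity of the holonomy \cite[Appendix~E]{Mol}. The main theorem of
J.A.~\'Alvarez L\'opez and A.~Candel \cite[Theorems~17.1 and~17.3]{AC1}
confirms this for compact connected strongly equicontinuous foliated spaces
under one more hypothesis, a unique continuation property of the holonomy
called quasi-effectiveness. Their conclusion is that the leaves without
holonomy are coarsely quasi-isometric and that, in class $C^2$, all holonomy
covers are quasi-isometric via diffeomorphisms.

Later work has kept this hypothesis, also called strong quasi-analyticity,
and has imposed it on the closure of the holonomy pseudogroup as well. This
is so in the topological description of Riemannian foliations \cite{AC2},
and in the topological Molino theory of \'Alvarez L\'opez, M.~Moreira Galicia
and R.~Barral Lij\'o \cite{AM,AB}. All of these also assume dense leaves.
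J.~Dyer, S.~Hurder and O.~Lukina \cite{DHL} obtained a Molino theory without
the hypothesis when the transversals are totally disconnected. The purpose
of this paper is to do without it for general transversals.

First, we give a version of the quasi-isometry theorem for \emph{every}
compact connected strongly equicontinuous foliated space
(Theorem~\ref{t:general}). Each leaf has a regular cover such that all these
covers are uniformly quasi-isometric and, over each leaf closure, they are
the leaves of a compact minimal foliated space transversely modeled on a
local group. In the quasi-effective case they are the holonomy covers. This
contains the quasi-isometry theorems of \cite[\S17]{AC1}, and extends the
Molino description of \cite{AM,AB} to spaces that need not be quasi-analytic
or minimal.

Second, we show that the holonomy covers themselves are quasi-isometric along
every locally connected leaf closure, of finite or infinite dimension
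(Theorem~\ref{t:lc}). In particular, quasi-effectiveness can be deleted from
the theorem of \cite{AC1} when the space is locally connected and has a dense
leaf. Neither of these two conditions suffices alone. It also follows that
both quasi-analyticity hypotheses of \cite{AC2} are superfluous: a compact
foliated space with a dense leaf is Riemannian if and only if it is locally
connected, finite dimensional and strongly equicontinuous
(Theorem~\ref{t:riem}).

Third, on manifolds no dense leaf is needed (Theorem~\ref{t:manifold}). This
is the only one of the four theorems that uses the Hilbert-Smith conjecture.
Published results cover codimension at most three \cite{MZ,Par}. In higher
codimension it relies on the recent preprint \cite{OAI}, so the conjecture
is kept as an explicit hypothesis.

The proofs have two main ingredients. One is a unique continuation theorem
for local isometries of metric spaces, deduced from the Peter-Weyl theorem.
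The other is a local group built from leafwise paths instead of germs. Both
need an invariant metric, which turns out to exist for every strongly
equicontinuous pseudogroup; thus the example requested in
\cite[Problem~4]{AC1} does not exist on the spaces considered here.

\section{Foliated spaces}\label{s:fol}

The terminology is that of \cite{AC1}. Foliated spaces, and spaces acted on
by pseudogroups, are locally compact and Polish. This section fixes the
notation.

Let $X$ be a compact foliated space with a compatible metric $d_X$. Take a
finite regular atlas $\phi_i:W_i\to B_i\times Z_i$, with euclidean balls
$B_i$ and projections $p_i:W_i\to Z_i$. Thus each chart extends to a flow box
containing $\overline{W_i}$, and $p_j=h_{ij}\circ p_i$ on $W_i\cap W_j$ for
homeomorphisms $h_{ij}$. These generate the holonomy pseudogroup on
$Z=\bigsqcup_iZ_i$, which is compactly generated. A point $z\in Z_i$ is also
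regarded as the point $\phi_i^{-1}(0,z)$ of $X$.

Fix relatively compact open sets $U_0,U\subset Z$ that meet all orbits, with
$\overline{U_0}\subset U$. Fix compact sets $C_i\subset W_i$ whose interiors
cover $X$, with $\overline U\cap Z_i$ in the interior of $C_i$. Choose
$\eta_0>0$ so that every set of diameter at most $10\eta_0$ lies in some
$C_i$, and the $10\eta_0$-neighborhood of each $C_i$ lies in $W_i$.

Paths and homotopies are always leafwise, and homotopies fix the endpoints.
A path is \emph{$\eta$-short} if its image has $d_X$-diameter less than
$\eta$. Two paths $\alpha,\beta$ are \emph{$\epsilon$-close} if
$d_X(\alpha(t),\beta(t))<\epsilon$ for all $t$. Using segments in $B_i$ and
the compactness of $C_i$, we have:
\begin{itemize}
\item[$(*)$] For each $\eta>0$ there is some $\epsilon>0$ such that two
points of a plaque of $W_i$, both within $\epsilon$ of the same point of
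$C_i$, are joined in that plaque by an $\eta$-short path.
\end{itemize}

\begin{lemma}\label{l:close}
For $0<\eta\le\eta_0$ there is some $\epsilon>0$ such that, if $\beta,\beta'$
are $\epsilon$-close paths with the same origin, then $\beta'$ is homotopic
to $\beta$ followed by an $\eta$-short path.
\end{lemma}

\begin{proof}
Take $\epsilon$ from $(*)$, and $0=t_0<\dots<t_n=1$ so that both paths are
$\eta$-short on each $[t_k,t_{k+1}]$. Let $\sigma_0$ be constant, and suppose
that $\sigma_k$ is an $\eta$-short path from $\beta(t_k)$ to $\beta'(t_k)$.
Its union with the next subpaths of $\beta$ and $\beta'$ lies in some $C_i$,
hence in one plaque of $W_i$. Then $(*)$ gives $\sigma_{k+1}$ in that plaque,
and the resulting quadrilateral is contractible there. The required path is
$\sigma_n$.
\end{proof}

On a cover of a leaf, the distance between distinct points will be the least
number of lifted plaques in a chain joining them. This gives the coarse
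quasi-isometry type of \cite[\S17]{AC1}. A $10\eta_0$-short path lies in a
plaque. Conversely, for each $\eta>0$, two points of a plaque are joined in
it by a bounded number $n(\eta)$ of $\eta$-short paths. When $X$ is of class
$C^2$, we also fix an arbitrary continuous leafwise Riemannian metric. The
\emph{distortion} of a diffeomorphism is its bi-Lipschitz constant for the
lifts of this metric.

\section{Invariant metrics}

A pseudogroup $\HH$ on a space $Z$ is \emph{strongly equicontinuous} if
there are a compatible metric $d_0\le1$ and a generating set $S\subset\HH$
with the following properties. The set $S$ contains the identity and is
closed under composition, inversion and restriction to open sets; and for
each $\epsilon>0$ there is some $\delta>0$ such that
$$
d_0(x,y)<\delta\Longrightarrow d_0(h(x),h(y))<\epsilon
$$
for all $h\in S$ and $x,y\in\dom h$. (The definition in \cite{AC1} uses a
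quasi-local metric. For the reduction to one metric, see Theorem~15.1 and
the beginning of the proof of Theorem~15.2 there.)

Such an $\HH$ is \emph{quasi-effective} if $S$ can be chosen so that,
moreover, any $h\in S$ which is the identity on a non-empty open set is the
identity on $\dom h$. In that case $S$ will always be so chosen. A
pseudogroup is \emph{quasi-analytic} if each of its elements $h$ is the
identity near $x\in\dom h$ whenever it is the identity on an open set whose
closure contains $x$. For compactly generated strongly equicontinuous
pseudogroups on locally connected spaces, the two properties are equivalent
\cite[\S9]{AC1}. A foliated space has any of these properties when its
holonomy pseudogroup does.

The next proof combines the usual invariant metric of an equicontinuous
group with a chain construction like the one in \cite[\S15]{AC1}.

\begin{theorem}\label{t:metric}
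Let $\HH$ be strongly equicontinuous. There is a compatible metric $d$ on $Z$
whose open balls have the following property. If $h\in S$,
$B(x,3s)\subset\dom h$ and $B(h(x),3s)\subset\im h$, then $h$ maps $B(x,s)$
isometrically onto $B(h(x),s)$. In particular, $\HH$ consists of local
isometries of $(Z,d)$.
\end{theorem}

\begin{proof}
Let
$$
D(x,y)=\sup\{d_0(h(x),h(y))\mid h\in S,\ x,y\in\dom h\}\;,
$$
and let $d(x,y)$ be the infimum of the lengths $\sum_kD(x_{k-1},x_k)$ of all
chains $x=x_0,\dots,x_n=y$. Since $d_0\le d\le D$, equicontinuity shows that
$d$ is a compatible metric. The elements of $S$ preserve $D$, because $S$ is
closed under composition and inversion. For $y,z\in B(x,s)$, the distance
$d(y,z)$ is computed with chains of length less than $2s$, and these stay in
$B(x,3s)$. Hence $d(h(y),h(z))\le d(y,z)$, and $h$ maps $B(x,s)$ into
$B(h(x),s)$. The same applies to $h^{-1}$.
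\end{proof}

From now on, a strongly equicontinuous pseudogroup is equipped with this
metric.

\begin{lemma}\label{l:radius}
Let $h\in\HH$, and let $F\subset\dom h$ be compact. For all small enough
$R>0$ and all $z\in F$, the restriction of $h$ to $B(z,R)$ belongs to $S$ and
is an isometry onto $B(h(z),R)$.
\end{lemma}

\begin{proof}
Since $h$ is locally in $S$, there is some $\lambda>0$ such that
$h|_{B(z,\lambda)}$ is defined and in $S$ for all $z\in F$. By compactness of
$h(F)$, its image contains $B(h(z),3R)$ for some $R\le\lambda/3$ independent
of $z$. Apply Theorem~\ref{t:metric}.
\end{proof}

\begin{prop}\label{p:balls}
Let $\HH$ be compactly generated and strongly equicontinuous, and let $U$ be
a relatively compact open set that meets all orbits. For all small enough
$R>0$, the closed balls of radius $R$ centered in $U$ are compact, and the
following holds. If $x,y\in U$ and $y\in\overline{\HH(x)}$, then there is an
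isometry of $B(x,R)$ onto $B(y,R)$ taking $x$ to $y$, and
$x\in\overline{\HH(y)}$.
\end{prop}

\begin{proof}
Take a system of compact generation on $U$, and apply Lemma~\ref{l:radius}
to the extension of each generator $g$, with $F=\overline{\dom g}$. By
composition, every germ of $\HH$ from $x\in U$ to $x'\in U$ is represented by
an element of $\HH$ that maps $B(x,R)$ isometrically onto $B(x',R)$. Take
such maps $h_n$ with $h_n(x)\to y$. By the Ascoli theorem, along a
subsequence, $h_n$ and $h_n^{-1}$ converge uniformly on compact subsets of
$B(x,R)$ and $B(y,R)$. The limits are mutually inverse isometries, and
$h_n^{-1}(y)\to x$.
\end{proof}

The last assertion is the minimality of orbit closures
\cite[Theorem~11.1]{AC1}.

\section{Unique continuation of local isometries}

A distance preserving map of a compact metric space into itself is onto.
Hence, if the closed ball of center $y$ and radius $R$ is compact, a distance
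preserving map that is defined on $B(y,R)$ and fixes $y$ is an isometry of
this ball onto itself.

The following theorem rests on the rigidity of subgroups of compact groups,
in the spirit of Iwasawa's work on compact normal subgroups \cite{Iw}.

\begin{theorem}\label{t:uc}
Let $C$ be a connected and locally connected subspace of a metric space $Z$,
and let $R>0$. Suppose that the closed balls of radius $R$ centered in $C$
are compact, and that the balls $B(y,R)$, $y\in C$, are isometric to each
other by maps that preserve the centers. Let $h$ be a map with values in $Z$
which is defined and distance preserving on each of these balls. If $h$ is
the identity on a neighborhood in $Z$ of one point of $C$, then it is the
identity on a neighborhood of $C$.
\end{theorem}

\begin{proof}
Take $0<r<R/2$ so that $h$ is the identity on $B(y,r)$ for some $y\in C$. For
each $y\in C$, let $N(y)$ be the group of isometries of $B(y,R)$ that are the
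identity on $B(y,r)$. It is enough to prove the following assertion, which
shows that the set of $y\in C$ such that $h$ is the identity on $B(y,r)$ is
open and closed in $C$.

\begin{claim}
If $P\subset C$ is connected and of diameter less than $r$, and $x,y\in P$,
then every element of $N(y)$ is the identity on $B(x,r)$.
\end{claim}

Fix $x\in P$. Let $Q$ be the closure of $B(x,r)$, and $I$ the compact group
of isometries of $Q$ with the uniform metric. For $y\in P$, the elements of
$N(y)$ fix $x$ and so preserve $Q$. Their restrictions form a subgroup
$M(y)\subset I$, and $M(x)$ is trivial.

We show that $M(y)$ depends continuously on $y\in P$ for the Hausdorff
distance. Let $y_n\to y$; it suffices to get convergence along a subsequence.
Take isometries $g_n:B(y,R)\to B(y_n,R)$ with $g_n(y)=y_n$. A subsequence
converges uniformly on compact sets to a distance preserving map $k$ that
fixes $y$, which is thus an isometry of $B(y,R)$. After replacing $g_n$ by
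$g_nk^{-1}$, we have
$$
\theta_n=\sup\{d(g_n(w),w)\mid d(w,y)\le2r\}\longrightarrow0\;.
$$
Now $N(y_n)=g_nN(y)g_n^{-1}$. For $f\in N(y)$ and $z\in Q$, the points
$w=g_n^{-1}(z)$ and $f(w)$ are within $2r$ of $y$, so
$$
d(g_nfg_n^{-1}(z),f(z))\le d(g_nf(w),f(w))+d(w,z)\le2\theta_n\;.
$$
Therefore $M(y_n)\to M(y)$.

Let $\pi$ be a continuous finite dimensional unitary representation of $I$,
and let $P_\pi=\{y\in P\mid M(y)\subset\ker\pi\}$. This set contains $x$, and
it is closed by the continuity just proved. It is also open. Indeed, for $y'$
near a point of $P_\pi$, the group $\pi(M(y'))$ lies in a prescribed
neighborhood of the identity, and a unitary group has no small subgroups.
Hence $P_\pi=P$. By the Peter-Weyl theorem these representations separate the
points of $I$, so every $M(y)$ is trivial.
\end{proof}

\begin{cor}\label{c:qa}
Let $\HH$ be a compactly generated strongly equicontinuous pseudogroup with a
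dense orbit on a locally connected space $Z$. Then the pseudogroup of all
local isometries of $(Z,d)$ is quasi-analytic. In particular, $\HH$ is
quasi-effective.
\end{cor}

\begin{proof}
Let a local isometry $h$ be the identity on an open set whose closure
contains $x\in\dom h$. Take $U\ni x$ and $R$ as in Proposition~\ref{p:balls},
with $h$ defined and distance preserving on $B(x,2R)$. Apply
Theorem~\ref{t:uc} to a connected open neighborhood $C$ of $x$ in
$U\cap B(x,R)$.
\end{proof}

The \emph{Hilbert-Smith conjecture} in dimension $k$ asserts that a locally
compact second countable group acting faithfully and continuously on a
connected topological $k$-manifold is a Lie group. It holds for $k\le2$
\cite{MZ} and $k=3$ \cite{Par}, and a proof for all $k$ is presented in
\cite{OAI}. Manifolds have no boundary here.

\begin{defn}
A space $Z$ \emph{satisfies} (HS) if, for some $m\ge0$, the product
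$Z\times\R^m$ is a topological manifold of a dimension in which the
Hilbert-Smith conjecture holds.
\end{defn}

\begin{lemma}\label{l:hs}
Suppose that $Z$ satisfies \textup{(HS)}. Then a compact metrizable group
acting faithfully on a connected open subset $M$ of $Z$ is a Lie group.
Moreover the local isometries of any compatible metric on $Z$ form a
quasi-analytic pseudogroup.
\end{lemma}

\begin{proof}
The space $Z$ is locally connected, and the first assertion follows by
letting the group act on $M\times\R^m$. Let a local isometry $h$ be the
identity on an open set $O$ whose closure contains $x\in\dom h$. Then
$h(x)=x$, so $h$ restricts to an isometry of a small compact ball centered at
$x$. The closure of the group generated by this isometry is compact. It
preserves the component $M$ of $x$ in the corresponding open ball, and fixes
$O\cap M\ne\emptyset$ pointwise. The group induced on $M$ is a compact Lie
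group. If it is non-trivial, it has a non-trivial element of finite order.
This contradicts Newman's theorem \cite{New} on $M\times\R^m$: a periodic
homeomorphism of a connected manifold that fixes a non-empty open set
pointwise is the identity.
\end{proof}

\section{Transport of leafwise paths}\label{s:transport}

In Sections~\ref{s:transport}--\ref{s:group}, $X$ is a compact strongly
equicontinuous foliated space, with the notation of Section~\ref{s:fol}. A
holonomy germ may have many extensions to a ball of given radius, but a path
will be seen to select one.

\begin{lemma}\label{l:shadow}
There is some $R>0$ such that each path $\alpha$ from $x\in U$ to $x'\in U$
has an associated isometry $h_\alpha\in S$ of $B(x,R)$ onto $B(x',R)$ with
the following property. For each $\epsilon>0$ there is some
$\delta(\epsilon)\in(0,R]$, independent of $\alpha$, such that every
$y\in B(x,\delta(\epsilon))$ is joined to $h_\alpha(y)$ by a path
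$\epsilon$-close to $\alpha$, whose holonomy is the germ of $h_\alpha$ at $y$.
\end{lemma}

\begin{proof}
Take $R$ from Lemma~\ref{l:radius} for all the maps $h_{ij}$ and compact sets
$p_i(C_i\cap C_j)$. Divide $\alpha$ into subpaths $\alpha_k$ lying in
$C_{i_k}$, $1\le k\le n$, with $x\in Z_{i_1}$ and $x'\in Z_{i_n}$. Let
$z_k\in Z_{i_k}$ be the transverse coordinate of $\alpha_k$. Each
$h_{i_ki_{k+1}}$ restricts to an isometry $g_k\in S$ of $B(z_k,R)$ onto
$B(z_{k+1},R)$. Set $h_\alpha=g_{n-1}\cdots g_1$.

The point $y_k=g_{k-1}\cdots g_1(y)$ satisfies $d(y_k,z_k)=d(y,x)$. Let
$\beta_k$ be the path with the same $B_{i_k}$-coordinate as $\alpha_k$ and
with transverse coordinate $y_k$. By compactness of the sets $C_i$, the
uniform distance between $\alpha_k$ and $\beta_k$ tends to $0$ with $d(x,y)$,
independently of $\alpha$ and $k$. So, for $d(x,y)$ small, the end of
$\beta_k$ lies in $W_{i_{k+1}}$, in the plaque of $y_{k+1}$. By $(*)$, it is
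joined there to the origin of $\beta_{k+1}$ by a path as short as desired.
Inserting these paths during small enough time intervals gives the required
path.
\end{proof}

Fix $\epsilon_0\le\eta_0$ so that Lemma~\ref{l:close} holds with $\eta_0$ and
$3\epsilon_0$. Decrease $R$ so that Lemma~\ref{l:shadow} holds with
$\delta(\epsilon_0)=R$, Proposition~\ref{p:balls} holds, each $B(x,R)$ with
$x\in U$ lies in one $Z_i$, and $B(x,R)\subset U$ for $x\in U_0$.

An \emph{arrow} $\gamma:x\to x'$ consists of points $x,x'\in Z$ and a
homotopy class of paths from $x$ to $x'$. It is a \emph{loop} if $x=x'$. The
reverse of $\gamma$ is denoted by $\bar\gamma$, and $\zeta\circ\gamma$ is
$\gamma$ followed by $\zeta$. Observe that:
\begin{itemize}
\item[$(**)$] Two $3\epsilon_0$-close paths that start at the same point of
$Z$, and end at points of $Z_j$ within $\eta_0$ of $C_j$, define the same
arrow.
\end{itemize}
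Indeed, the short path of Lemma~\ref{l:close} lies in a plaque of $W_j$,
which is contractible and contains only one point of $Z_j$.

Let $\gamma:x\to x'$ have both ends in $U$, with $x'\in Z_j$, and let
$y\in B(x,R)$. The \emph{transport} $\gamma_y$ is the arrow defined by any
path from $y$ to $Z_j$ that is $\epsilon_0$-close to a representative
$\alpha$ of $\gamma$. It exists by Lemma~\ref{l:shadow}. It is independent of
the choices by $(**)$, since a homotopy can be divided into steps between
$\epsilon_0$-close paths. The end of $\gamma_y$ is denoted by $\gamma y$. We
have:
\begin{itemize}
\item[(T1)] The map $y\mapsto\gamma y$ belongs to $S$ and is an isometry of
$B(x,R)$ onto $B(x',R)$. Its germ at $y$ is the holonomy of $\gamma_y$.
\item[(T2)] $\gamma_x=\gamma$, and $(\gamma_y)_z=\gamma_z$ when both sides
are defined.
\item[(T3)] $(\zeta\circ\gamma)_y=\zeta_{\gamma y}\circ\gamma_y$. In
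particular, trivial loops have trivial transports.
\end{itemize}
Here (T1) is Lemma~\ref{l:shadow}, (T2) follows from $(**)$, and (T3) follows
by concatenating close paths.

\section{Quasi-isometry type of covers of the leaves}

\begin{defn}
A \emph{normal system} $N$ over a closed saturated set $Y\subset X$ is a
choice of a normal subgroup of the fundamental group of each leaf
$L\subset Y$. The corresponding cover is denoted by $L^N$. The system is
\emph{stable on} a set $V\subset U\cap Y$ of diameter less than $R$ if, for
all $x,y\in V$ and every loop $\gamma\in N$ at $x$, the arrow $\gamma_y$ is a
loop in $N$. It is \emph{stable} if every leaf of $Y$ meets an open subset of
$U\cap Y$ on which it is stable.
\end{defn}

The normal projections in the next proof are used as in \cite[\S17]{AC1}.

\begin{prop}\label{p:qi}
Let $N$ be a stable normal system over a closed connected saturated set $Y$.
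\begin{enumerate}
\item The covers $L^N$, $L\subset Y$, are uniformly coarsely quasi-isometric.
\item If $X$ is of class $C^2$, they are diffeomorphic with uniformly bounded
distortion. For two leaves with the same closure, the distortion can be taken
arbitrarily close to $1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $0<\eta\le\eta_0$, and take $\epsilon\le\min\{\eta,\epsilon_0\}$ so that
Lemma~\ref{l:close} holds with $\eta$ and $2\epsilon$. Consider the non-empty
open sets $V\subset U\cap Y$ of diameter less than $\delta(\epsilon)$ on
which $N$ is stable. Their saturations form an open cover of the compact
connected space $Y$. So any two leaves are linked by a chain of leaves, of
bounded length, in which consecutive terms meet a common $V$. Two leaves with
the same closure already meet a common $V$. It is therefore enough to compare
$L_x^N$ and $L_y^N$ for $x,y\in V$.

Write $[\alpha]$ for the point of $L_x^N$ defined by a path $\alpha$ from
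$x$, and similarly for $y$. Call \emph{companions} two $\epsilon$-close paths
starting at $x$ and $y$. Every path from $x$ or $y$ has a companion: prolong
it until it ends in $U$, and use Lemma~\ref{l:shadow}. A path in a cover is
called short when its projection is.

\begin{claim}\label{cl:short}
Let $\beta,\beta'$ be companions of $\alpha,\alpha'$. If $[\alpha]$ and
$[\alpha']$ are joined by an $\eta$-short path, then $[\beta]$ and $[\beta']$
are joined by a $5\eta$-short path.
\end{claim}

Indeed, $\alpha$, an $\eta$-short path and the reverse of $\alpha'$ form a
loop $\gamma\in N$. By stability and Lemma~\ref{l:shadow}, there is an
$\epsilon$-close loop at $y$ representing $\gamma_y\in N$. It consists of a
companion $\beta_1$ of $\alpha$, a $3\eta$-short path, and the reverse of a
companion $\beta_1'$ of $\alpha'$. So $[\beta_1]$ and $[\beta_1']$ are joined
by a $3\eta$-short path. The claim follows by applying Lemma~\ref{l:close} to
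$\beta,\beta_1$ and to $\beta',\beta_1'$.

Define $\varphi:L_x^N\to L_y^N$ by choosing a representative $\alpha$ of each
point and a companion $\beta$, and setting $\varphi[\alpha]=[\beta]$. Define
$\psi:L_y^N\to L_x^N$ in the same way. By Claim~\ref{cl:short}, which is
symmetric in $x$ and $y$, both maps are $n(\eta)$-Lipschitz for the plaque
distance, and $\psi\varphi$ and $\varphi\psi$ move points a distance at most
$1$. This proves (1).

For (2), take a $C^2$ embedding of $X$ in a Hilbert space
\cite[Proposition~1.2]{AC1}. The implicit function theorem with parameters
and the compactness of $X$ give some $c>0$ with the following property
(compare \cite[Theorem~1.3]{AC1}). If $u,v\in X$ are close enough, the affine
normal space to the leaf at $u$ meets the leafwise $c$-ball around $v$ in
exactly one point $\nu(u,v)$, and $\nu(\cdot,v)$ is a $C^1$ diffeomorphism on
a leafwise neighborhood of $u$. This map is the identity when $v=u$. Hence,
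uniformly as $d_X(u,v)\to0$, the leafwise distance from $\nu(u,v)$ to $v$
tends to $0$, and the distortion of $\nu(\cdot,v)$ at $u$ tends to $1$.

Take $\eta$ small, and redefine $\varphi[\alpha]$ by prolonging $\beta$ with
a short path to $\nu(\alpha(1),\beta(1))$. By Claim~\ref{cl:short} and the
uniqueness of $\nu$, this point is independent of $\alpha$ and $\beta$, and
$\varphi$ is locally a lift of some $\nu(\cdot,v)$. Thus $\varphi$ is a local
diffeomorphism whose infinitesimal distortion tends uniformly to $1$ as
$\eta\to0$. It is a covering map because $L_x^N$ is complete. On fundamental
groups it induces $\gamma\mapsto\gamma_y$, which is onto by stability and
(T2). So $\varphi$ is a diffeomorphism.
\end{proof}

\section{The structural local group}\label{s:group}

In \cite{AC2,AM}, a local group is formed by the elements of the closure of
the holonomy pseudogroup on a fixed open set, and quasi-analyticity is what
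makes the product well defined and continuous. Here arrows are multiplied by
means of transport, and the topology controls all iterated conjugates. The
latter device was suggested by the normal neighborhoods used to construct
locally compact models of approximate groups \cite{BGT}.

Fix $0<\rho\le R/100$, let $r=\rho/10$, and take a finite set $A\subset U_0$
such that the balls $B(x,r)$, $x\in A$, cover $U_0$. For $x,y\in A$, let
$\Gamma(x,y)$ be the set of arrows from $x$ to points of $B(y,R)$; these sets
are regarded as disjoint. The \emph{norm} of $\gamma\in\Gamma(x,y)$ is
$|\gamma|=d(\gamma x,y)$. For $\zeta\in\Gamma(y,w)$ with
$|\zeta|+|\gamma|<R$, define
$$
\zeta\gamma=\zeta_{\gamma x}\circ\gamma\in\Gamma(x,w)\;,\qquad
\gamma^{-1}=(\bar\gamma)_y\in\Gamma(y,x)\;.
$$
By (T1), $|\zeta\gamma|\le|\zeta|+|\gamma|$ and $|\gamma^{-1}|=|\gamma|$. By
(T2) and (T3),
$$
(\zeta\gamma)_z=\zeta_{\gamma z}\circ\gamma_z\quad
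\text{if}\quad d(x,z)+|\gamma|+|\zeta|<R\;,
$$
which gives associativity. Likewise $\gamma^{-1}\gamma=\bar\gamma\circ\gamma$
and $\gamma\gamma^{-1}=(\gamma\circ\bar\gamma)_y$ are trivial. So the groupoid
identities hold in every product whose factors have norms adding up to less
than $R$. All products below are of this kind.

For $\gamma\in\Gamma(x,x)$ and $k\ge0$, set $\|\gamma\|_k=\rho$ if
$|\gamma|\ge\rho$. Otherwise set
\begin{align*}
\|\gamma\|_0&=\min\Big\{\rho,\ \sup_{z\in B(x,\rho)}d(\gamma z,z)\Big\}\;,\\
\|\gamma\|_{k+1}&=\sup\{\|a^{-1}\gamma a\|_k\mid
y\in A,\ a\in\Gamma(y,x),\ |a|\le\rho\}\;.
\end{align*}
By (T1) and induction, these functions are subadditive and invariant under
inversion, and
$\min\{\rho,|\gamma|\}\le\|\gamma\|_0\le\|\gamma\|_1\le\dots\le\rho$.

Let $\Lambda_c(x,y)$ be the set of elements of $\Gamma(x,y)$ of norm at most
$c$. Then $D_k(\gamma,\zeta)=\|\gamma^{-1}\zeta\|_k$ is a pseudometric on
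$\Lambda_{3\rho}(x,y)$, and $D_0$ is the uniform distance on $B(x,\rho)$
truncated at $\rho$. For $|\gamma|,|\zeta|\le\rho$ and $|b|\le2\rho$,
\begin{equation}\label{e:inv}
D_k(b\gamma,b\zeta)=D_k(\gamma,\zeta)\;,\qquad
D_{k+1}(\gamma,\zeta)=\sup_{|a|\le\rho}D_k(\gamma a,\zeta a)\;.
\end{equation}

\begin{lemma}\label{l:tb}
Each $\Lambda_{2\rho}(x,y)$ is totally bounded for every $D_k$.
\end{lemma}

\begin{proof}
A family of distance preserving maps between two totally bounded pseudometric
spaces is totally bounded for the uniform distance. This gives the case
$k=0$. Assume the case $k$. By \eqref{e:inv}, the elements of
$\Lambda_\rho(x,y)$ define $D_k$-preserving maps
$\Lambda_\rho(w,x)\to\Lambda_{2\rho}(w,y)$, $w\in A$, and $D_{k+1}$ is the
largest of the corresponding uniform distances. So each $\Lambda_\rho(x,y)$
is totally bounded for $D_{k+1}$.

Now choose finitely many $b_i\in\Lambda_{2\rho}(x,y)$ so that each
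$\gamma\in\Lambda_{2\rho}(x,y)$ satisfies $d(\gamma x,b_ix)\le\rho$ for some
$i$. Then $\gamma\in b_i\Lambda_\rho(x,x)$, and the case $k+1$ follows from
the first equality in \eqref{e:inv}.
\end{proof}

Thus the Hausdorff completion of $\Lambda_\rho(x,y)$ for the family $(D_k)$
is compact and metrizable. The norm extends continuously to it. Let $G(x,y)$
be the open subset where $|g|<\rho$. From \eqref{e:inv} we get, for elements
of norm at most $\rho$,
\begin{gather*}
D_k(\zeta\gamma,\zeta'\gamma')\le D_{k+1}(\zeta,\zeta')+D_k(\gamma,\gamma')\;,\\
D_k(\gamma^{-1},\zeta^{-1})=D_k(\zeta\zeta^{-1},\gamma\zeta^{-1})
\le D_{k+1}(\zeta,\gamma)\;.
\end{gather*}
So inversion extends continuously, and so does the product $gg'$ for
$|g|+|g'|<\rho$. In particular, $G_x=G(x,x)$ is a locally compact metrizable
local group. The maps $z\mapsto\gamma z$ extend to a continuous local action
$G(x,y)\times B(x,\rho)\to Z$ by distance preserving maps.

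For an arrow $\gamma$ from a point of $B(x,r)$ to a point of $B(y,r)$, let
$\cl\gamma\in G(x,y)$ be the image of $\gamma_x$. Its norm is less than $2r$.
By (T2) and (T3),
\begin{equation}\label{e:functor}
\cl{\zeta\circ\gamma}=\cl\zeta\cl\gamma\;,\qquad
\cl{\gamma_z}=\cl\gamma\;,\qquad \cl\gamma z=\gamma z\;,
\end{equation}
whenever the terms are defined. By the first equality, the condition
$\cl\gamma=1$ on loops defines a subgroup and is invariant under conjugation
by arrows. It thus defines a normal system $\widehat N$ over $X$. Write
$\widehat L=L^{\widehat N}$.

\begin{prop}\label{p:system}
The system $\widehat N$ is stable, and its loops have trivial holonomy. If
$X$ is quasi-effective, then $\widehat N$ contains all loops with trivial
holonomy. If $X$ is connected, then all $G_x$ are locally isomorphic.
\end{prop}

\begin{proof}
Let $\gamma\in\widehat N$ be a loop at a point of $B(x,r)$. By
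\eqref{e:functor}, for all $z\in B(x,r)$ we have $\gamma z=z$ and
$\cl{\gamma_z}=1$. This is the first assertion.

Suppose that $X$ is quasi-effective. Let $E$ be the set of elements of the
sets $\Gamma(x,x)$ that act as the identity near $x$. By (T1) and the choice
of $S$, they act as the identity on $B(x,R)$. Hence $a^{-1}\gamma a\in E$ for
$\gamma\in E$ and $|a|\le\rho$. By induction, every $\|\cdot\|_k$ vanishes on
$E$. If a loop $\gamma$ at a point of $B(x,r)$ has trivial holonomy, then
$\gamma_x\in E$, again by the choice of $S$. So $\cl\gamma=1$.

Finally, if there is an arrow $\gamma$ from $B(x,r)$ to $B(y,r)$, conjugation
by $\cl\gamma$ is a local isomorphism of $G_x$ to $G_y$. The last assertion
follows because the saturations of these balls form an open cover of $X$.
\end{proof}

The gluing in the next proof follows \cite{AM,AB}.

\begin{prop}\label{p:molino}
Let $Y$ be a leaf closure that meets $B(x,r)$, $x\in A$. There are a compact
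minimal foliated space $\widehat Y$, transversely modeled on left
translations of $G_x$, and a free foliated action of a compact subgroup
$K\subset G_x$ on $\widehat Y$, with $\widehat Y/K=Y$. The projection
restricts on the leaves to the covers $\widehat L\to L$.
\end{prop}

\begin{proof}
Let $V=Y\cap B(x,r)$, which meets all leaves of the minimal set $Y$, and fix
$z\in V$. The open set $T=\{g\in G_x\mid gz\in B(x,r)\}$ lies in the compact
set $|g|\le2r$. So $q:T\to V$, $q(g)=gz$, is proper. Its image contains the
points of the orbit of $z$ in $V$, hence $q$ is onto. The fiber
$K=q^{-1}(z)$ is a compact group that acts freely on $T$ on the right, and
its orbits are the fibers of $q$. Thus $T/K=V$.

Join any point of $Y$ to $V$ by a path, and continue this path to nearby
leaves. In this way $Y$ is covered by finitely many flow boxes
$O_i\cong B\times V_i$, with $V_i$ open in $V$ and projections
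$f_i:O_i\to V_i$, together with paths $\sigma_i(u)$ from $u$ to $f_i(u)$ that
depend continuously on $u\in O_i$. On $O_i\cap O_j$, let
$$
c_{ji}(u)=\cl{\sigma_j(u)\circ\bar\sigma_i(u)}\in G_x\;.
$$
The arrows given by nearby points $u$ are transports of each other. So, by
\eqref{e:functor}, the functions $c_{ji}$ are locally constant, form a
cocycle, and satisfy $c_{ji}(u)f_i(u)=f_j(u)$. Define $\widehat Y$ by gluing
the flow boxes
$$
\widehat O_i=\{(u,g)\in O_i\times T\mid f_i(u)=gz\}\cong B\times q^{-1}(V_i)
$$
with the maps $(u,g)\mapsto(u,c_{ji}(u)g)$. The projection $\widehat Y\to Y$
is proper over each $O_i$, with preimage $\widehat O_i$. Hence $\widehat Y$ is
compact, Hausdorff and second countable. The right action of $K$ commutes
with the gluing, and its quotient is $Y$.

Plaques project homeomorphically to plaques, so leaves cover leaves. The lift
through $(u,g)\in\widehat O_i$ of a path $\alpha$ from $u$ to $u'\in O_j$ ends
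at
$$
\big(u',\cl{\sigma_j(u')\circ\alpha\circ\bar\sigma_i(u)}\,g\big)
\in\widehat O_j\;.
$$
In particular, a loop has a closed lift exactly when it belongs to
$\widehat N$.

The same formula shows that the leaf through $(u,g)$ contains the plaque of
$\widehat O_j$ with coordinate $\cl\gamma g$, for every arrow $\gamma$ from
$gz$ to $V_j$. Given $g'\in q^{-1}(V_j)$, approximate $g'g^{-1}$ by
$\zeta\in\Gamma(x,x)$ and take $\gamma=\zeta_{gz}$. Then $\cl\gamma g$
approximates $g'$. So all leaves are dense.
\end{proof}

The last step of the following proof is similar to an argument of
N.~Lebedeva and A.~Nepechiy \cite{LN}, who treat locally homogeneous
$C^0$-Riemannian manifolds with the Lipschitz case of the Hilbert-Smith
conjecture.

\begin{prop}\label{p:lie}
If $Z$ satisfies \textup{(HS)} and $\rho$ is small enough, then each $G_x$ is
locally isomorphic to a Lie group.
\end{prop}

\begin{proof}
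By local connectedness and compactness of $\overline{U_0}$, we can choose
$\rho$ so that $B(x,2\rho)$ lies in one component of $B(x,R)$ for all
$x\in U_0$.

\begin{claim}
If $\gamma_n\in\Gamma(x,x)$ converge pointwise to the identity on a non-empty
open subset of $B(x,\rho)$, then $\|\gamma_n\|_k\to0$ for all $k$.
\end{claim}

As in Proposition~\ref{p:balls}, every subsequence of the maps $\gamma_n$ has
a further subsequence that converges to an isometry of $B(x,R)$ onto a ball.
By Lemma~\ref{l:hs}, the limit is the identity on $B(x,2\rho)$. So $\gamma_n$
converges to the identity uniformly on $B(x,2\rho)$, which gives the case
$k=0$. It also shows that $a_n^{-1}\gamma_na_n$ converges to the identity on
$B(y,\rho)$ for any $a_n\in\Lambda_\rho(y,x)$. The claim follows by induction
on $k$, since $A$ is finite.

Consequently, no element $g\ne1$ of $G_x$ is the identity on a non-empty open
subset of $B(x,\rho)$. Every locally compact local group is locally
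isomorphic to a locally compact group \cite{DG}; let $H$ be such a group for
$G_x$. By the Gleason-Yamabe theorem \cite{MZ}, $H$ has an open subgroup $H'$
with arbitrarily small compact normal subgroups $J$ such that $H'/J$ is a Lie
group. Let $M_0\subset B(x,r)$ be a connected open neighborhood of $x$. Take
$J$ so small that it is a subgroup of $G_x$ and $Jx\subset M_0$. Then $J$ acts
faithfully on the connected open set $JM_0$. By Lemma~\ref{l:hs}, $J$ is a
Lie group, and therefore so is $H'$.
\end{proof}

\section{An example with two quasi-isometry types}\label{s:ex}

This section shows that dense leaves alone do not make the leaves without
holonomy quasi-isometric. We use the Fabrykowski-Gupta group. The ends of its
Schreier graphs are known \cite[\S5.2]{BDN}; the short verification is
included for completeness.

Let $a,b$ act on sequences in $\Z/3$ by
$$
a(iw)=(i+1)w\;,\qquad b(2^n0\,i\,w)=2^n0\,(i+1)\,w\quad(n\ge0)\;,
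$$
where $b$ fixes all other sequences. Both preserve the usual ultrametric.
Near a sequence $\xi$ that is not eventually $2$, each element of
$\langle a,b\rangle$ replaces a prefix by another one of the same length. So
the group of germs at $\xi$ is trivial.

Apart from loops, the Schreier graph of $\xi$ is a union of triangles. Let
$T_m$ be the set of sequences that agree with $\xi$ after the $m$th place. It
consists of three copies of $T_{m-1}$ joined by one triangle. Hence the orbit
of $\xi$ is $\bigcup_mT_m$, the action is minimal, and deleting the edges of
any triangle separates its three vertices.

For $\xi=111\cdots$, only one triangle joins $T_m$ to its complement, which
is therefore connected. So this graph has one end. For $\xi=000\cdots$, the
vertices with no letter $1$ span a $2$-regular subgraph with at most one edge
in each triangle. This subgraph has no cycles, so it contains a bi-infinite
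path, whose halves are separated by deleting the edges of one triangle. So
this graph has at least two ends.

The suspension of this action over a closed surface of genus two is a smooth,
compact, minimal, strongly equicontinuous foliated space. It has two leaves
without holonomy that are not coarsely quasi-isometric.

\section{Compact equicontinuous foliated spaces}

The main results can now be collected. Note that a foliated space is
connected if and only if its space of leaves is.

\begin{theorem}\label{t:general}
Let $X$ be a compact, connected and strongly equicontinuous foliated space.
There are a locally compact metrizable local group $G$ and, for each leaf
$L$, a regular cover $\widehat L\to L$ that factors through the holonomy
cover, with the following properties.
\begin{enumerate}
\item The covers $\widehat L$ are uniformly coarsely quasi-isometric. If $X$
is of class $C^2$, they are diffeomorphic with uniformly bounded distortion,
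which can be taken arbitrarily close to $1$ for leaves with the same closure.
\item Each leaf closure is the quotient, by a free foliated action of a
compact group, of a compact minimal foliated space whose leaves are the
covers $\widehat L$. This space is transversely modeled on left translations
of a local group locally isomorphic to $G$.
\item If $X$ is quasi-effective, then $\widehat L$ is the holonomy cover of
$L$.
\end{enumerate}
\end{theorem}

\begin{proof}
Combine Propositions~\ref{p:system}, \ref{p:qi} and~\ref{p:molino}.
\end{proof}

\begin{theorem}\label{t:lc}
Let $X$ be a compact strongly equicontinuous foliated space, and let $Y$ be a
locally connected leaf closure. Then the holonomy covers, taken in $X$, of
the leaves of $Y$ are uniformly coarsely quasi-isometric. If $X$ is of class
$C^2$, any two of them are diffeomorphic with distortion arbitrarily close to
$1$.

In particular, if $X$ is locally connected and has a dense leaf, these
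conclusions hold for all leaves. In this case $X$ is quasi-effective.
\end{theorem}

\begin{proof}
By Proposition~\ref{p:qi}, it is enough to show that the loops with trivial
holonomy form a stable system over $Y$. Each point of $U\cap Y$ has a
connected open neighborhood $V$ in $U\cap Y$ of diameter less than $R/2$. Let
$\gamma$ be a loop at $x\in V$ with trivial holonomy. By (T1), the map
$z\mapsto\gamma z$ is the identity near $x$ and preserves distances on
$B(y,R/2)$ for all $y\in V$. By Proposition~\ref{p:balls},
Theorem~\ref{t:uc} applies with $C=V$ and radius $R/2$. So this map is the
identity near every $y\in V$; that is, $\gamma_y$ is a loop with trivial
holonomy. The last assertion is Corollary~\ref{c:qa}.
\end{proof}

As in \cite{AC2}, a foliated space is called \emph{Riemannian} when its
holonomy pseudogroup is given by local isometries of a Riemannian manifold.
No compatibility with a previously given differentiable structure is
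required.

\begin{theorem}\label{t:riem}
A compact foliated space with a dense leaf is Riemannian if and only if it is
locally connected, finite dimensional and strongly equicontinuous.
\end{theorem}

\begin{proof}
The main theorem of \cite{AC2} is this equivalence with two more conditions
on the right: that the holonomy pseudogroup $\HH$ and its closure
$\overline\HH$ be quasi-analytic. We show that they follow from the other
three. By Corollary~\ref{c:qa}, $\HH$ is quasi-analytic and quasi-effective.
By \cite[Theorem~12.1]{AC1}, $\overline\HH$ consists of the local
transformations that are locally compact-open limits of elements of $S$, and
it is independent of $S$. By Theorem~\ref{t:metric}, we may replace $S$ by its
subset of distance preserving maps. Hence $\overline\HH$ consists of local
isometries of $(Z,d)$, and it is quasi-analytic by Corollary~\ref{c:qa}.
\end{proof}

\begin{theorem}\label{t:manifold}
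Let $X$ be a compact, connected and strongly equicontinuous foliated space
whose transversal satisfies \textup{(HS)}. This holds for topological
foliations of codimension at most three and, granting \cite{OAI}, whenever
$X$ is a topological manifold. Then $X$ is quasi-effective, and
Theorem~\ref{t:general} holds with the holonomy covers of all leaves and with
a Lie group $G$. Moreover every leaf closure is a topological manifold on
which the foliation is Riemannian.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:metric} and Lemma~\ref{l:hs}, the holonomy pseudogroup is
quasi-analytic. It is quasi-effective because $Z$ is locally connected. So
Theorem~\ref{t:general}(3) applies, and $G$ can be taken to be a Lie group by
Proposition~\ref{p:lie}. For a leaf closure $Y$, the set $T$ in the proof of
Proposition~\ref{p:molino} is locally euclidean, and so $V=T/K$ is locally
connected. Thus $Y$ is locally connected, finite dimensional and strongly
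equicontinuous, and Theorem~\ref{t:riem} applies to it.
\end{proof}

\begin{rems}
(i) Both conditions in the last part of Theorem~\ref{t:lc} are needed. Local
connectedness is needed by Section~\ref{s:ex}. A dense leaf is needed by the
suspension of \cite[Example~10.2]{AC1}, an irrational rotation of the union
of a disk and a segment of its axis. For the same reasons, the covers
$\widehat L$ of Theorem~\ref{t:general} cannot always be the holonomy covers.
\newline
(ii) The covers $\widehat L$ and the local group $G$ are constructed from a
scale $\rho$ and other choices, and no uniqueness is claimed. The Molino
description may fail to be unique already for totally disconnected
transversals \cite{DHL}.
\newline
(iii) Theorem~\ref{t:manifold} necessarily involves some statement about
$p$-adic actions. Suppose that $\Z_p$ acted faithfully on a closed connected
manifold, fixing a non-empty open set pointwise. The suspension of $1\in\Z_p$
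would be strongly equicontinuous and would have compact leaves without
holonomy. It would also have a non-compact holonomy cover, for otherwise, by
compactness, some positive integer would act trivially.
\end{rems}

\end{document}
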